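\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Anticanonically embedded log del Pezzo surfaces]
{Anticanonically embedded \\ log del Pezzo surfaces \\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A {\it log del Pezzo} surface is a Fano variety of dimension 2 with at worst
quotient singularities. Hypersurfaces in weighted projective 3-spaces are a
basic source of them, and of orbifold K\"ahler--Einstein metrics
\cite{dk, bgn}. Johnson and Koll\'ar \cite{jk} showed that the quasi smooth,
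anticanonically embedded ones form one infinite series and 22 further families.
They also proved that most of these carry a K\"ahler--Einstein metric and that
many have no tiger.

Their list comes from a computer calculation, which yields 1362 solutions and
405 series before repetitions and inadmissible cases are removed. Another
algorithm is given in \cite{bk}. Cheltsov and Shramov \cite{cs} treat arbitrary
index by going through the long tables of rational singularities of Yau and Yu
\cite{yy}, and the classifications in \cite{pae, jkw} rest on their work.

This note gives a short proof of the theorem of Johnson and Koll\'ar, stated in
(\ref{main.thm}), that uses neither a computer nor an earlier classification.
As in \cite{jk}, we start from the monomials attached to the heaviest
variables. The saving comes from parity: at most one weight is even, and an even
weight divides the degree. This leaves so few possibilities that all of them
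can be written out, which is done in
(\ref{one.say})--(\ref{even.say}).

The same analysis gives a single multiplicity bound for all families whose
weights are at least 3. The underlying inequality is that of
\cite[Prop.~11]{jk}; here it is read off from B\'ezout's theorem. For the
series, a convexity argument taken from \cite{cps} replaces the blow up and the
inversion of adjunction used in \cite{jk}.

\begin{defn}\label{wps.defn}
We work over $\C$. Let $\p=\p(a_0,a_1,a_2,a_3)$ be the weighted projective
space with coordinates $x_0,\dots,x_3$ and weights
$a_0\le a_1\le a_2\le a_3$, no three of which have a common factor; see
\cite{fletch} for background. The {\it index} of a point is the greatest common
divisor of the weights of its nonzero coordinates. The points of index $>1$ are
the singular points of $\p$. In particular, the line with coordinates $x_i,x_j$
is a {\it singular line} if $\gcd(a_i,a_j)>1$.
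\end{defn}

\begin{say}[Anticanonically embedded quasi smooth surfaces]{\ }
\label{ant.say}

A surface $X=(F=0)\subset\p$ of degree $d$ is {\it quasi smooth} if its affine
cone $V\subset\C^4$ is smooth away from the origin. It is {\it anticanonically
embedded} if it contains no singular line and
$$
d=a_0+a_1+a_2+a_3-1.
$$
Assume both. Then $-K_X$ is the class $H$ of $\OO_X(1)$, and
$H^2=d/(a_0a_1a_2a_3)$.

If $\gcd(a_i,a_j)>1$, then $F$ contains a monomial in $x_i,x_j$ alone. Hence
$$
\mbox{a common factor of two weights divides $d$.}
\eqno{(\ref{ant.say}.1)}
$$
Conversely, if (\ref{ant.say}.1) holds, then a quasi smooth surface contains no
singular line. Indeed, smoothness of $V$ along such a line would require a
monomial $x_i^\alpha x_j^\beta x_k$ with $k\ne i,j$, and then $\gcd(a_i,a_j)$
would divide $a_k$.

Since $V$ is not singular along the $x_i$-axis, $F$ contains a monomial $x_i^m$
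or $x_i^mx_j$ with $j\neq i$. Here $m\ge2$, because $d$ exceeds the sum of any
two weights. So every weight $u$ has a {\it relation}
$$
d=mu+e,\quad\mbox{where $m\ge 2$ and $e$ is $0$ or one of the other three weights.}
\eqno{(\ref{ant.say}.2)}
$$
We abbreviate this to $u\to e$. No other consequence of quasi smoothness is
needed for the classification. By (\ref{ant.say}.1),
$$
\mbox{if $u\to e\neq0$, then $u$ is prime to the two remaining weights.}
\eqno{(\ref{ant.say}.3)}
$$

From now on we also write $a\le b\le c\le t$ for the weights. As $d<3t+a$, the
relation of $t$ is one of
$$
d=2t,\qquad d=3t,\qquad d=2t+e\quad (e\in\{a,b,c\}).
\eqno{(\ref{ant.say}.4)}
$$
\end{say}

\begin{lem}\label{parity.lem}
At most one weight is even. If all weights are odd, then $d$ is odd. If a weight
$w$ is even, then $d$ is even and the relation of $w$ is $w\to0$.
\end{lem}

Proof. If two weights were even, the other two would be odd. Then $d$ would be
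odd, contrary to (\ref{ant.say}.1). The parity of $d$ is now clear. In a
relation $d=mw+e$ with $d,w$ even, $e$ cannot be one of the odd weights.\qed

\medskip

We now solve (\ref{ant.say}.1--2). Many steps use the fact that a positive odd
multiple of $u$ which is less than $3u$ equals $u$.

\begin{say}[The case $a=1$]{\ }\label{one.say}

Here $d=b+c+t$, so $b,c,t$ are pairwise coprime by (\ref{ant.say}.1). If one of
them satisfies $u\to v$ with $v$ another of them, then $u$ divides the third and
$u=1$. Thus each of $b,c,t$ divides $d$ or $d-1$.

If $t=1$ we get $(1,1,1,1)$. Otherwise $c<t$, hence $t=b+c-\delta$ with
$\delta\in\{0,1\}$. If $c=1$ we get $(1,1,1,2)$. Otherwise $b<c$, and $c$
divides $2b-\epsilon$ for some $\epsilon\in\{\delta,\delta+1\}$.

If $\epsilon=0$, then $c=2$ and we get $(1,1,2,3)$. If $\epsilon=2$, then
$\delta=1$ and $c$ is prime to $t-c=b-1$; this forces $c=t=2$, which is
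impossible. If $\epsilon=1$, then $c=2b-1$, $b>1$ and $d=6b-2-\delta$, so $b$
divides $2+\delta$ or $3+\delta$. For $\delta=0$ we get $(1,2,3,5)$ and
$(1,3,5,8)$. For $\delta=1$, the weight $b$ is prime to $t=3b-2$, hence odd,
and we get $(1,3,5,7)$.
\end{say}

\begin{say}[The case where $a>1$ and $a,b,c$ are odd]{\ }\label{odd.say}

Write $\{a,b\}=\{p,r\}$, in either order. Since $d\ge2t$, we have
$$
2c+b<d\le 2(a+b+c-1)<5c+a.
$$
A relation $d=mc+t$ means $(m-1)c=a+b-1$, so $m=2$. Therefore the relation of
$c$ is one of
$$
d=2c+t,\quad 3c,\quad 4c,\quad 5c,\quad 3c+r,\quad 4c+r.
$$

Suppose that $t$ is odd. Then $d$ is odd, so $d=3t$ or $d=2t+e$. Either way
$t<2c$, hence $d<4c+a$. Parity leaves only $d=3c$ and $d=2c+t$. If $c<t$, then
$d<2t+c$, so the relation of $t$ is $d=2t+r$.

Suppose that $t$ is even. Then $d=2t$ or $d=3t$ by (\ref{parity.lem}). Parity
leaves $d=4c$, $d=3c+r$ and $d=2c+t$. The last of these forces $t=2c$, so it is
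included in $d=4c$.

For later use, apply this to relations that come from monomials of $F$. We see
that $F$ contains $x_2^3$, $x_2^2x_3$ or a power of $x_3$. In particular,
$$
d\le 4c,\quad\mbox{and the line $(x_0=x_1=0)$ does not lie on $X$.}
\eqno{(\ref{odd.say}.1)}
$$

There are now seven cases. Two of them, with $d=3t$ and $t$ even, are treated at
the end. The other five are as follows.
$$
\begin{array}{c|l|c|c|c}
&\mbox{relations}&c&t&d-p \bmod r\\ \hline
\mbox{I}&d=3c=3t&p+r-1&c&2p-3\\
\mbox{II}&d=4c=2t&p+r-1&2c&3p-4\\
\mbox{III}&d=2c+t=2t+r&p+r-1&2p+r-2&3p-4\\
\mbox{IV}&d=3c=2t+r&2p+r-2&3p+r-3&5p-6\\
\mbox{V}&d=3c+r=2t&2p+r-2&3p+2r-3&5p-6
\end{array}
$$
In each row $2t$ is an integral combination of $c$ and $r$, so $r$ is prime to
$c$. Modulo $r$, each of $d$, $d-c$, $2(d-t)$ is $2c$, $3c$ or $4c$. The
relation of $r$ therefore shows that
$$
\mbox{$r=3$, or $r$ divides the entry in the last column.}
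\eqno{(\ref{odd.say}.2)}
$$
In II--V the weights $p,r$ are coprime, since a common factor divides $2t$.

\smallskip
{\it Cases} I {\it and} II. These are symmetric in $p,r$, so we may take
$p\le r$ and apply (\ref{odd.say}.2) to both. In I, either $p=r=3$, or
$r=2p-3$ and $p\mid 4p-9$. We get $(3,3,5,5)$ and $(9,15,23,23)$. In II we have
$r=3p-4$, and $p=3$ or $p\mid 9p-16$. We get $(3,5,7,14)$.

\smallskip
In the next three cases $p$ divides one of the following residues modulo $p$.
$$
\begin{array}{c|cccc}
&d&d-r&d-c&d-t\\ \hline
\mbox{III}&3r-4&*&2r-3&*\\
\mbox{IV}&3(r-2)&*&2(r-2)&2r-3\\
\mbox{V}&2(2r-3)&3(r-2)&3r-4&2r-3
\end{array}
$$
A star marks a number $2t$ or $2c$ which is prime to $p$ by (\ref{ant.say}.3).

\smallskip
{\it Case} III. If $r=3$, then $p=5$ and we get $(3,5,7,11)$. Otherwise
$r\mid 3p-4$. If $p<r$, then $r=3p-4$, so $p$ divides $16$ or $11$. If $r<p$,
then $p=3r-4$ or $p=2r-3$, so $r$ divides $16$ or $13$. We get $(11,29,39,49)$
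and $(13,23,35,57)$.

\smallskip
{\it Cases} IV {\it and} V. Here $p$ divides $2r-3$, $3r-6$ or, in V only,
$3r-4$. If $r=3$, then $p=5$ and we get $(3,5,11,18)$. Otherwise $r\mid 5p-6$,
and $3\nmid r$ since $p,r$ are coprime. If $p<r$, then $5p-6$ equals $r$ or
$3r$. If $r<p$, then $p$ equals the number that it divides. Substitution gives
$$
\begin{array}{c|ccc}
p\mbox{ divides}&r=5p-6&3r=5p-6&r<p\\ \hline
2r-3&p\mid15&p\mid21&r\mid21\\
3r-6&p\mid24&p\mid12&r\mid36\\
3r-4&p\mid22&p\mid10&r\mid26
\end{array}
$$
When $3r=5p-6$ we have $3\mid p$, so $(p,r)=(3,3)$ or $(21,33)$; both are
excluded. When $r=5p-6$ we have $3\nmid p$. Thus the first row gives
$(p,r)=(5,19)$ and $(11,7)$, the second gives nothing, and the third gives
$(11,49)$ and $(35,13)$. From IV we get $(5,19,27,31)$ and $(7,11,27,37)$. From
V we get $(5,19,27,50)$, $(7,11,27,44)$, $(11,49,69,128)$ and $(13,35,81,128)$.

\smallskip
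{\it Case} VI: $d=4c=3t$. Write $c=3s$, $t=4s$, with $s$ odd. Then $a+b=5s+1$,
so $5s<2b\le6s$. The weight $b$ is prime to $s$ and divides one of $12s$, $9s$,
$8s$, $7s-1$. In the first three cases $b\mid 9$, and $b=9$ would give $s=3$;
thus $b=3$ and $s=1$. In the last case $7s-1$ is even and less than $3b$, so
$7s-1=2b\le 6s$ and again $s=1$. But then $a=b=c=3$, which is impossible.

\smallskip
{\it Case} VII: $d=3c+r=3t$. Write $r=3s$. Then $t=c+s$ and $c=p+s-1$, so $c$ is
prime to $s$. It is also prime to $p$ by (\ref{ant.say}.3). From $r\le c$ we get
$p\ge 2s+1$. Modulo $p$, the numbers $d$, $d-c$, $d-t$ are $3(2s-1)$, $5s-2$,
$2(2s-1)$, while $p\mid d-r=3c$ implies $p=3$. So $p$ divides $6s-3$ or $5s-2$,
and
$$
(p,c)=(6s-3,\,7s-4)\quad\mbox{or}\quad (5s-2,\,6s-3).
$$
As $p,c$ are coprime, $s>1$. Hence $r$ divides none of $d=3c+3s$, $d-c=2c+3s$,
$d-t=2c+2s$. So $r\mid d-p$, that is, $3s\mid 2p-3$. In particular $3\mid p$,
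which excludes the second alternative. In the first, $3s\mid 12s-9$, so $s=3$.
We get $(9,15,17,20)$.
\end{say}

\begin{say}[The case where $a>1$ and one of $a,b,c$ is even]{\ }\label{even.say}

Let $w=2h$ be the even one and $p\le r$ the other two. By (\ref{parity.lem}),
$p,r,t$ are odd and the relation of $t$ is $d=2t+w$ or $d=2t$. Set $\kappa=1$ or
$\kappa=2$ accordingly, so that $d=2(p+r-1)+\kappa w$. Since $w\mid d$, we have
$p+r-1=nh$ with $n,h$ odd. Then
$$
d=2(n+\kappa)h,\qquad d-w=2(n+\kappa-1)h,\qquad d-t=(n+2)h.
$$
As $h$ divides $w$ and $t$, it is prime to $p$ and $r$. If $\kappa=1$, then
$t=nh>w$, so $n\ge3$, and $p,r$ are prime to $n$ by (\ref{ant.say}.3). If
$\kappa=2$, then $p,r$ are coprime, since a common factor divides $2t$. In both
cases, for $u\in\{p,r\}$,
$$
\mbox{if $u$ divides $d$, $d-w$ or $d-t$, then $u\mid n+2$ or $2u\mid n+1$.}
\eqno{(\ref{even.say}.1)}
$$

If $p=r$, then $\kappa=1$ and $p\mid d$, so $2p\mid n+1$. Since $nh=2p-1$, this
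gives $h=1$ and the series $(2,p,p,2p-1)$.

Let $p<r$. Then $nh\le2r-3$, so $2r\nmid n+1$. If $r\mid n+2$, then $n=r-2$, and
the odd number $h=1+\frac{p+1}{r-2}$ lies strictly between $1$ and $3$, which is
absurd. By (\ref{even.say}.1) we must have $r\to p$. Thus, for some odd $m$,
$$
d=(m+2)r+p,\qquad mr=p+2\kappa h-2.
$$

Suppose that $m=1$. Then $(n-2\kappa)h=2p-3$. If $p\to r$, then $p\mid r$ and so
$p\mid d$. Hence (\ref{even.say}.1) applies to $p$ whatever its relation is. If
$h=1$, then $r>p$ gives $\kappa=2$ and $n=2p+1$, so $p=3$. We get $(2,3,5,9)$.
If $h>1$, then $h\ge5$, because $h$ divides $2p-3$ and is prime to $p$. So
$n\le4+\frac{2p-3}5<2p-1$, and (\ref{even.say}.1) gives $n=p-2$. Therefore
$$
(p-2-2\kappa)(h-2)=4\kappa+1.
$$
For $\kappa=1$ we have $(p,h)=(5,7)$ and we get $(5,14,17,21)$. For $\kappa=2$
we find $(p,r)=(9,27)$ or $(7,49)$, and neither pair is coprime.

Suppose that $m\ge3$. Then $2\kappa h>2r>nh$, so $\kappa=2$ and $n\in\{1,3\}$.
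Eliminating $h$ gives
$$
(mn-4)r=(n+4)p-2n-4,
\eqno{(\ref{even.say}.2)}
$$
and $p<r$ implies $(m-1)n<8$. If $p\to r$, then $2p\mid m+1$, so $m=5$, $p=3$
and $n=1$. Otherwise (\ref{even.say}.1) applies to $p$. Either way $p=n+2$, and
the right side of (\ref{even.say}.2) is $p^2$. This contradicts the coprimality
of $p$ and $r$.
\end{say}

All possible weights have now been found. We turn to the geometry of the
surfaces. For klt and log canonical pairs see \cite[2.34]{km}.

\begin{defn}\cite{keel-mc}\label{tiger.defn}
An effective $\q$-divisor $D\equiv-K_X$ is called a {\it tiger} if the pair
$(X,D)$ fails to be klt.
\end{defn}

The metrics come from two standard existence theorems.

\begin{thm}\label{ke.thm}
Let $X$ be a log del Pezzo surface. Each of the following conditions implies
that $X$ has an orbifold K\"ahler--Einstein metric.
\begin{enumerate}
\item \cite{nadel}, \cite[\S6]{dk} There is a $\lambda>\frac23$ such that
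$(X,\lambda D)$ is klt for all effective $\q$-divisors $D\equiv-K_X$.
\item \cite{tian} $X$ is smooth and $K_X^2\le3$.\qed
\end{enumerate}
\end{thm}

We can now state the theorem of Johnson and Koll\'ar \cite[Thm.~8]{jk}.

\begin{thm}\label{main.thm}
Anticanonically embedded quasi smooth surfaces
$X_d\subset\p(a_0,a_1,a_2,a_3)$ exist precisely for the weights in the table
below, where $n\ge3$ is odd in the first row. An entry {\rm Y} (resp.\ {\rm N})
means that every (resp.\ no) such surface has a tiger or a K\"ahler--Einstein
metric, according to the column. A dash makes no assertion. The last column
gives an example of an equation; there $\mu\in\C$ is general.
{\small
$$
\begin{array}{l|r|c|c|l}
a_0,a_1,a_2,a_3&d&\mbox{\rm tiger}&\mbox{\rm KE}&F\\ \hline
2,n,n,2n-1&4n&\mathrm Y&\mathrm Y&x_0^{2n}+x_1^4+x_2^4+x_3^2x_0\\ \hline
1,1,1,1&3&\mathrm Y&\mathrm Y&x_0^3+x_1^3+x_2^3+x_3^3\\
1,1,1,2&4&\mathrm Y&\mathrm Y&x_0^4+x_1^4+x_2^4+x_3^2\\
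1,1,2,3&6&\mathrm Y&\mathrm Y&x_0^6+x_1^6+x_2^3+x_3^2\\
1,2,3,5&10&\mathrm Y&-&x_0^{10}+x_1^5+x_2^3x_0+x_3^2\\
1,3,5,7&15&\mathrm Y&-&x_0^{15}+x_1^5+x_2^3+x_3^2x_0\\
1,3,5,8&16&\mathrm Y&-&x_0(x_0^{15}+x_1^5+x_2^3)+x_3^2+\mu x_1^2x_2^2\\
2,3,5,9&18&-&-&x_0^9+x_1^6+x_2^3x_1+x_3^2\\
3,3,5,5&15&\mathrm N&\mathrm Y&x_0^5+x_1^5+x_2^3+x_3^3\\
3,5,7,11&25&-&\mathrm Y&x_0^6x_2+x_1^5+x_2^2x_3+x_3^2x_0\\
3,5,7,14&28&-&\mathrm Y&x_0^7x_2+x_1^5x_0+x_2^4+x_3^2\\
3,5,11,18&36&-&\mathrm Y&x_0^{12}+x_1^5x_2+x_2^3x_0+x_3^2\\
5,14,17,21&56&\mathrm N&\mathrm Y&x_0^7x_3+x_1^4+x_2^3x_0+x_3^2x_1\\
5,19,27,31&81&\mathrm N&\mathrm Y&x_0^{10}x_3+x_1^4x_0+x_2^3+x_3^2x_1\\
5,19,27,50&100&\mathrm N&\mathrm Y&x_0^{20}+x_1^5x_0+x_2^3x_1+x_3^2\\
7,11,27,37&81&\mathrm N&\mathrm Y&x_0^{10}x_1+x_1^4x_3+x_2^3+x_3^2x_0\\
7,11,27,44&88&\mathrm N&\mathrm Y&x_0^{11}x_1+x_1^8+x_2^3x_0+x_3^2\\
9,15,17,20&60&\mathrm N&\mathrm Y&x_0^5x_1+x_1^4+x_2^3x_0+x_3^3\\
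9,15,23,23&69&\mathrm N&\mathrm Y&x_0^6x_1+x_1^4x_0+x_2^3+x_3^3\\
11,29,39,49&127&\mathrm N&\mathrm Y&x_0^8x_2+x_1^4x_0+x_2^2x_3+x_3^2x_1\\
11,49,69,128&256&\mathrm N&\mathrm Y&x_0^{17}x_2+x_1^5x_0+x_2^3x_1+x_3^2\\
13,23,35,57&127&\mathrm N&\mathrm Y&x_0^8x_1+x_1^4x_2+x_2^2x_3+x_3^2x_0\\
13,35,81,128&256&\mathrm N&\mathrm Y&x_0^{17}x_1+x_1^5x_2+x_2^3x_0+x_3^2
\end{array}
$$}
\end{thm}

\begin{rem}
The dashes are exactly the entries left open in \cite{jk}. They have since been
settled; see \cite{araujo, cps, cps2}. The metrics on the three smooth families
are quoted from Tian's work, and \cite{jk} also lists them as known.
\end{rem}

\begin{say}[Multiplicities in the orbifold charts]{\ }\label{mult.say}

Let $P\in X$ be a point of index $\rho$ with $x_i(P)\ne0$. Near $P$, the surface
$X$ is the quotient of the smooth surface $V\cap(x_i=1)$ by a cyclic group of
order $\rho$ acting freely in codimension 1. For an effective $\q$-divisor $D$,
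we write $\mult_PD$ for the multiplicity of its pull back to this chart. This is
also the multiplicity of the pull back to $V$ at any point over $P$. We use two
standard facts.
\begin{enumerate}
\item If $\mult_PD\le1$ for all $P$, then $(X,D)$ is log canonical. If in
addition all coefficients of $D$ are less than 1, then it is klt
\cite[4.5, 5.20]{km}. In particular, it is klt if $\mult_PD<1$ for all $P$.
\item If an irreducible curve $\Gamma$ through $P$ is not a component of $D$,
then $\mult_PD\le\rho\,(D\cdot\Gamma)$. This follows by computing the local
intersection number in the chart.
\end{enumerate}
\end{say}

\begin{prop}\label{bezout.prop}
Let $D\equiv H$ be an effective $\q$-divisor, $P\in X$ and $k\in\{0,1,2\}$.
Assume that no component of $D$ through $P$ lies in $(x_0=\dots=x_k=0)$. Then
$$
\mult_PD\le\frac{d\,a_k}{a_0a_1a_2}.
$$
\end{prop}

Proof. Since $H^1(X,\OO_X)=0$ and $V$ is normal, some multiple $mD$ is cut out
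by a weighted homogeneous polynomial $G$ of degree $m$. Let
$q=(q_0,\dots,q_3)\in V$ lie over $P$. The components of $Z=(F=G=0)\subset\C^4$
are $\C^*$-invariant surfaces, so a coordinate which is constant on one of them
vanishes on it. Hence a general linear combination $\ell_1$ of
$x_0-q_0,\dots,x_k-q_k$ vanishes on no component of $Z$ through $q$. Let $\ell_2$
be a general linear combination of all four $x_i-q_i$. Then $q$ is an isolated
solution of
$$
F=G=\ell_1=\ell_2=0,
$$
of multiplicity at least $m\cdot\mult_PD$.

Substitute $x_i=q_i+u_i^{a_i}$, the usual device for passing from weighted to
ordinary degrees. The four polynomials now have degrees at most $d,m,a_k,a_3$.
The substitution is flat of degree $a_0a_1a_2a_3$, and $u=0$ is the only point
over $q$. So the multiplicity of the solution is multiplied by $a_0a_1a_2a_3$.
By B\'ezout's theorem \cite[12.3]{fulton}, the multiplicity of an isolated
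solution is at most the product of the degrees. Thus
$a_0a_1a_2a_3\cdot m\cdot\mult_PD\le d\,m\,a_ka_3$.\qed

\begin{cor}\label{mult.cor}
If $a_0\ge3$, then $\mult_PD\le4/a_0$ for every effective $\q$-divisor
$D\equiv H$ and every $P\in X$. For the weights $(3,3,5,5)$ we have
$\mult_PD\le1$.
\end{cor}

Proof. If $a_0,a_1,a_2$ are odd, then by (\ref{odd.say}.1) we can take $k=1$ in
(\ref{bezout.prop}), and the bound is $d/(a_0a_2)\le4/a_0$. It equals 1 for
$(3,3,5,5)$. By (\ref{even.say}), the only other case is $(5,14,17,21)$. There
$k=2$ gives $56/70=4/5$.\qed

\begin{say}[Proof of (\ref{main.thm})]{\ }

{\it The list.} By (\ref{one.say})--(\ref{even.say}), no other weights occur.
In each row of the table any three weights are coprime and (\ref{ant.say}.1)
holds. So it remains to see that the given equations are quasi smooth.

Except for $(1,3,5,8)$, they are of the familiar Fermat, chain and loop types
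\cite{ks}. That is, $F=\sum M_i$, where $M_i$ is $x_i^{m_i}$ or
$x_i^{m_i}x_{j(i)}$, with $m_i\ge2$ and $j$ injective. At a critical point of
$F$, the equation $x_i\partial_iF=0$ says that $-m_iM_i$ equals $0$ or another of
the monomials. Taking $|M_i|$ maximal, we see that all the $M_i$ vanish. If some
$x_i\ne0$, then $M_i=x_i^{m_i}x_j$ with $x_j=0$, and $\partial_jF=x_i^{m_i}\ne0$,
a contradiction.

For $(1,3,5,8)$, Bertini's theorem shows that $V$ is smooth where $x_1x_2\ne0$.
Where $x_1x_2=0$, neither $F$ nor its gradient depends on $\mu$. For $\mu=0$ the
singular locus is $(x_0=x_3=x_1^5+x_2^3=0)$, and this meets $(x_1x_2=0)$ only at
the origin.

\smallskip
{\it The sporadic families.} If $a_0=1$, then $(x_0=0)$ is an integral divisor in
$|-K_X|$, hence a tiger. In the first three sporadic families the only possible
relation for a weight $u>1$ is $u\to 0$. So $X$ misses the singular points of
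$\p$. It is a smooth del Pezzo surface of degree 3, 2 or 1, and
(\ref{ke.thm}.2) applies.

If $a_0\ge3$, then (\ref{mult.cor}) and (\ref{mult.say}.1) show that
(\ref{ke.thm}.1) holds with $\lambda=\frac7{10}$. If $a_0\ge5$, they also show
that there is no tiger.

For $(3,3,5,5)$, they show that a tiger $D$ must contain a curve $\Gamma$ with
coefficient 1. As $15H$ is an ample Cartier divisor and $(15H\cdot D)=1$, this
forces $D=\Gamma$. The equation of $X$ is $f(x_0,x_1)+g(x_2,x_3)$, where $f$ and
$g$ have distinct roots. So $X$ contains the 15 lines that join a zero of $f$ to
a zero of $g$. Such a line $L\ne\Gamma$ has
$(\Gamma\cdot L)=(H\cdot L)=\frac1{15}$. But every point has index at most 5, so
by (\ref{mult.say}.2) this number is either $0$ or at least $\frac15$. Hence
there is no tiger.

\smallskip
{\it The series.} By weights,
$F\equiv g(x_1,x_2)+\alpha x_0x_3^2 \pmod{x_0^2}$, where $g$ is a quartic form.
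Quasi smoothness implies that $\alpha\ne0$ and that $g$ has distinct roots. So
$C=(x_0=0)$ is a sum of four lines $C_1,\dots,C_4$ which meet only at
$Q=(0:0:0:1)$, and
$$
C\equiv 2H,\qquad (H\cdot C_i)=\tfrac1{n(2n-1)},\qquad H^2=\tfrac2{n(2n-1)}.
$$
In the chart at $Q$ we can use $x_1,x_2$ as coordinates, and $C$ becomes the
ordinary quadruple point $(g=0)$. In the charts at all other points $C$ is
smooth. Therefore $(X,\frac12C)$ is log canonical but not klt, and $\frac12C$ is
a tiger.

We claim that $(X,\frac34D)$ is log canonical for every effective $D\equiv H$.
Since $X$ is klt, this gives (\ref{ke.thm}.1) with $\lambda=\frac7{10}$. Write
$D=\sum\gamma_iC_i+D'$, where $D'$ contains no $C_i$ and $\gamma_1$ is the
smallest of the $\gamma_i$. Unless $D=\frac12C$, we have $2\gamma_1<1$, and $D$ is
a convex combination of $\frac12C$ and the effective divisor
$(D-\gamma_1C)/(1-2\gamma_1)\equiv H$. Log canonicity is a convex condition, so
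we may assume that $\gamma_1=0$.

By (\ref{mult.say}.2),
$$
\mult_QD\le(2n-1)(D\cdot C_1)=\tfrac1n,
$$
and in particular $\gamma_i\le\frac1n$ for all $i$. A point $P\ne Q$ of $C_i$ has
index at most $n$ and lies on no other $C_j$. Since
$(D'\cdot C_i)\le(D'\cdot C)\le2H^2$, we obtain
$$
\mult_PD\le\gamma_i+n\,(D'\cdot C_i)\le\tfrac1n+\tfrac4{2n-1}<\tfrac43.
$$
Finally, if $P\notin C$, then (\ref{bezout.prop}) with $k=0$ gives
$\mult_PD\le\frac4n\le\frac43$. The claim now follows from
(\ref{mult.say}.1).\qed
\end{say}

\end{document}
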